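\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{nonumbercorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{nonumberremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Tr}{Tr}

\title[Free actions on Bazaikin spaces]{Free actions on Bazaikin spaces and Chern's question at the prime five}
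\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p\geq 5$, we determine the Bazaikin spaces on which $\Z_p\times\Z_p$ acts freely and smoothly. An action exists exactly when $p=5$ and the parameters satisfy a congruence modulo $25$. The congruence holds for infinitely many positively curved Bazaikin spaces and fails for the Berger space. We also show that every finite group acting freely on a positively curved Bazaikin space has a cyclic subgroup of universally bounded index. Neither result assumes any symmetry.
\end{abstract}

\maketitle

\section{Introduction}

A closed manifold of positive sectional curvature has finite fundamental group, and in even dimensions Synge's theorem bounds its order by two. In odd dimensions it is not known which groups occur. The groups of spherical space forms satisfy the $(p^2)$ condition for every prime $p$, that is, they do not contain $\Z_p\times\Z_p$. Chern asked whether positive curvature always forces this. The answer is negative for $p=2$ by Shankar \cite{Shankar}, and for $p=3$ by Bazaikin \cite{Bazaikin99} and Grove--Shankar \cite{GS}. For $p\geq5$ the question is open.

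The counterexamples for $p=2,3$ are quotients of manifolds already known to be positively curved. It is therefore natural to ask whether some known example of odd dimension admits a free action of $\Z_p\times\Z_p$ with $p\geq5$. Grove, Shankar and Ziller \cite{GSZ} searched among the isometries of Eschenburg spaces and found none. The list of examples has recently grown to include $\s^2\times\s^2$ \cite{BH}, $\s^2\times\s^3$ and many of its cyclic quotients \cite{GFL1,Ottenburger}, and $\s^3\times\s^3$ \cite{GFL2}. The last of these has free actions of every $\Z_p\times\Z_p$, but Synge's theorem rules out positive curvature on the quotients.

The known obstructions rely on symmetry, beginning with the work of Rong \cite{Rong} and Kennard \cite{Kennard}. In dimension $13$, Khalili Samani \cite{KS} considered positively curved manifolds with an isometric $T^2$-action whose universal cover has the rational cohomology of a Bazaikin space. She proved that the fundamental group has a cyclic subgroup whose index is $27$ or divides $18$, so that the $(p^2)$ condition holds for $p\geq5$. She also recorded an observation of Davis, that rational cohomology alone cannot give this conclusion. This leaves open what happens on the Bazaikin spaces themselves.

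Our main result answers that question. A Bazaikin space $B_q$ depends on odd integers $q_1,\dots,q_5$, and we put $q_0=-(q_1+\dots+q_5)$.

\begin{main}\label{thm:A}
Let $p\geq5$ be a prime. The group $\Z_p\times\Z_p$ acts freely and smoothly on $B_q$ if and only if $p=5$ and, after a permutation of $q_0,\dots,q_5$,
\begin{equation}\label{eq:star}
q_1\equiv q_2\equiv q_3\equiv q_4\equiv q_5 \pmod 5\qquad\text{and}\qquad q_0\equiv15q_1\pmod{25}.
\end{equation}
\end{main}

\begin{nonumberremark}
The positively curved spaces with $q=(1,1,1,1,31+50k)$, $k\geq0$, satisfy \eqref{eq:star}. To our knowledge, Theorem \ref{thm:A} gives the first free actions of $\Z_p\times\Z_p$, $p\geq5$, on odd-dimensional manifolds that are known to admit positive curvature.
\end{nonumberremark}

\begin{nonumberremark}
The Berger space, $q=(1,1,1,1,1)$, does not satisfy \eqref{eq:star}. Yet it is homotopy equivalent to a smooth manifold with a free action of $\Z_5\times\Z_5$ (Proposition \ref{prop:transfer}). So the answer is not determined by the homotopy type.
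\end{nonumberremark}

Our second result concerns arbitrary finite groups. By a \emph{cohomology Bazaikin space} we mean a closed, simply connected, smooth $13$-manifold whose integral cohomology has the form \eqref{eq:cohomology} below. We write $m$ for the order of its sixth cohomology group. The positively curved $B_q$ have $m\geq5$.

\begin{main}\label{thm:B}
Let a finite group $\Gamma$ act freely and smoothly on a cohomology Bazaikin space with $m\geq3$.
\begin{enumerate}
\item Every Sylow subgroup of $\Gamma$ is cyclic or isomorphic to $\Z_3\times\Z_3$ or $\Z_5\times\Z_5$.
\item $\Gamma$ has a cyclic subgroup of index dividing $225$. One can replace $225$ by $45$ if $\Gamma$ satisfies the $(5^2)$ condition, and by $15$ if it also satisfies the $(3^2)$ condition.
\end{enumerate}
\end{main}

\begin{nonumbercorollary}
Let $M$ be a closed manifold whose universal cover is diffeomorphic to a positively curved Bazaikin space that does not satisfy \eqref{eq:star}. Then $\pi_1(M)$ satisfies the $(p^2)$ condition for all $p\neq3$ and has a cyclic subgroup of index dividing $45$.
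\end{nonumbercorollary}

We do not settle Chern's question. Theorem \ref{thm:A} shows that a counterexample with $p\geq5$ covered by a Bazaikin space must have $p=5$ and satisfy \eqref{eq:star}, and that topology does not exclude this case. We do not know whether the quotients we construct admit positive curvature. By \cite{KS}, such a metric could not have $T^2$ symmetry.

We now describe the proofs. A free action on $B_q$ lifts to a circle bundle with the cohomology of $\s^5\times\s^9$. Examining the Euler classes, as Lewis \cite{Lewis} and Yagita \cite{Yagita} did for products of spheres, gives Theorem \ref{thm:B} and leaves only $p=5$. The main new tool is an invariant $j(M)\in\Z/25$, defined in the manner of Kreck and Stolz \cite{KreckStolz}. We prove that a free action of $\Z_5\times\Z_5$ forces $j(M)=11$. This requires both a fixed point formula on a coboundary and a congruence derived from Swan's finiteness obstruction \cite{Swan}.

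For the converse, we first construct a free action on a sphere bundle over $\CP^4$. The use of the Heisenberg circle group and of bundles with prescribed isotropy follows Hambleton and \"Unl\"u \cite{HU}. We then move the action to $B_q$ by the propagation method of Cappell and Weinberger \cite{CW}. The invariant $j$ identifies the resulting smooth structure.

Section \ref{sec:prelim} collects background. Section \ref{sec:Bazaikin} describes Bazaikin spaces and lifts actions to the circle bundle. Section \ref{sec:obstruction} develops the obstruction. Theorems \ref{thm:B} and \ref{thm:A} are proved in Sections \ref{sec:B} and \ref{sec:A}.

\section{Preliminaries}\label{sec:prelim}

We need two results on free actions, the cohomology of one compact Lie group, and a fact about determinants. All actions on manifolds are smooth.

\begin{theorem}[Heller \cite{Heller}]\label{thm:Heller}
The group $\Z_p^3$ does not act freely on a closed manifold with the integral cohomology of a product of two spheres.
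\end{theorem}

\begin{theorem}[{Davis \cite[Theorem D]{Davis}}]\label{thm:Davis}
Let a finite group $\Gamma$ act freely on a closed $(4k+1)$-manifold $M$, and trivially on $H^*(M;\Q)$. If $\sum_{i\leq2k}b_i(M)$ is odd, then $\Gamma$ is the product of a cyclic $2$-group and a group of odd order.
\end{theorem}

Put $\Pi=\Z_5\times\Z_5$. Let $\cH\subset U(5)$ be generated by the scalars $S^1$, the diagonal matrix of fifth roots of unity, and the cyclic permutation matrix. Up to isomorphism, it is the only non-abelian central extension of $\Pi$ by $S^1$. Its standard representation $V$ is its only irreducible representation on which $S^1$ acts with weight one. Let $c_i\in H^{2i}(B\cH;\Z)$ be the Chern classes of $V$.

The six subgroups of order five in $\Pi$ have preimages $A\cong S^1\times\Z_5$, and $H^*(BA;\Z)=\Z[t,y]/(5y)$. The Chern roots of $V|_A$ are $t+ky$ for $0\leq k\leq4$. Hence
\begin{equation}\label{eq:chern}
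c_2|_A=10t^2,\qquad c_4|_A=5t^4-y^4,\qquad c_5|_A=t^5-ty^4 .
\end{equation}
Let $y_1,y_2$ be the pullbacks to $B\cH$ of a basis of $H^2(B\Pi;\Z)$.

\begin{theorem}[Leary \cite{Leary}]\label{thm:Leary}
The ring $H^*(B\cH;\Z)$ vanishes in odd degrees. Its torsion subgroup is the ideal $(y_1,y_2)$ of the ring $\F_5[y_1,y_2,c_5]/(y_1^5y_2-y_1y_2^5)$.
\end{theorem}

\begin{corollary}\label{cor:Leary}
\begin{enumerate}
\item A class in $H^*(B\cH;\Z)$ is determined by its restrictions to the six subgroups $A$.
\item The oriented bordism group $\Omega_{13}(B\cH)\otimes\Z_{(5)}$ is generated by maps
\[
(\s^{2i+1}/\Z_5)\times F\longrightarrow B\Z_5\times BS^1=BA\longrightarrow B\cH .
\]
Here $F$ is a closed oriented manifold, $\Z_5$ acts by scalars, and the first map is a product.
\end{enumerate}
\end{corollary}

\begin{proof}
The restriction to $S^1$ detects classes of infinite order. A binary form that vanishes on all six lines of $\F_5^2$ is a multiple of $y_1^5y_2-y_1y_2^5$, and $c_5|_A$ is algebraically independent of $y$. This proves (1).

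By duality, the odd homology of $B\cH$ is generated by the images of the odd homology of the spaces $BA$. The latter is generated by products of lens spaces and complex projective spaces. The ring $\Omega_*\otimes\Z_{(5)}$ is torsion-free and lies in even degrees. So every class of total degree $13$ on the second page of the Atiyah--Hirzebruch spectral sequence is a combination of the stated manifolds, and (2) follows by induction on the filtration.
\end{proof}

Put $\Lambda=\Z_{(5)}[\Pi]$, a commutative local ring, and
\[
\mathcal U=\{z\in\Z_{(5)}^\times: z^4\equiv1 \pmod{25}\}.
\]
Modulo $25$, the elements of $\mathcal U$ are exactly the fifth powers of units. Note that $\Q^\times/\mathcal U\cong\Z\times\Z_5$.

\begin{lemma}\label{lem:norm}
An automorphism of a finitely generated free $\Lambda$-module has its determinant over $\Z_{(5)}$ in $\mathcal U$.
\end{lemma}

\begin{proof}
It suffices to treat multiplication by a unit $w\in\Lambda$. Modulo $5\Lambda$, the element $w^5$ is a scalar, so $w^{20}\in1+5\Lambda$. The trace of any element of $\Lambda$ on $\Lambda$ is divisible by $25$. Taking $5$-adic logarithms gives $\det(w)^{20}\equiv1\pmod{125}$, and therefore $\det(w)^4\equiv1\pmod{25}$.
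\end{proof}

For a complex $K$ with finite-dimensional rational cohomology, let $\det K$ be the line $\bigotimes_n(\det H^n(K;\Q))^{(-1)^n}$ (see \cite{KM}). Suppose that $K$ is perfect over $\Lambda$, that is, quasi-isomorphic to a finite complex of finitely generated free modules. A $\Lambda$-basis of the latter gives a $\Z_{(5)}$-basis, and so a generator $\omega(K)\in\det K$. By Lemma \ref{lem:norm}, $\omega(K)$ is well defined up to $\mathcal U$. It is multiplicative in exact triangles.

Finally, put $s_4=p_1^2-2p_2$. Away from the prime two, this characteristic class is additive. Modulo five it is the first Wu class: on a closed oriented manifold $X$,
\begin{equation}\label{eq:Wu}
\langle P^1w,[X]\rangle=\langle s_4(X)w,[X]\rangle\qquad\text{for }w\in H^{\dim X-8}(X;\F_5).
\end{equation}

\section{Bazaikin spaces}\label{sec:Bazaikin}

We refer to \cite{Bazaikin96,FZ} for the facts recalled here. Let $q_1,\dots,q_5$ be odd integers with $\gcd(q_i+q_j,q_k+q_l)=2$ whenever $i,j,k,l$ are distinct. The circle acts on $SU(5)$ by
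\[
z\cdot g=\diag(z^{q_1},\dots,z^{q_5})\,g\,\diag(z^{q_0},1,1,1,1).
\]
This induces a free action of $S^1/\{\pm1\}$ on $SU(5)/Sp(2)$, with quotient $B_q$. The standard metric is positively curved when $q_i+q_j>0$ for $1\leq i<j\leq5$. Under the identification $SU(5)/Sp(2)=SU(6)/Sp(3)$, the circle acts by $\diag(z^{q_0},\dots,z^{q_5})$. So permuting the six parameters does not change the diffeomorphism type.

The non-zero integral cohomology groups of $M=B_q$ are
\begin{equation}\label{eq:cohomology}
H^k(M)=\Z\quad(k=0,2,4,9,11,13),\qquad H^k(M)=\Z_m\quad(k=6,8),
\end{equation}
and the groups of even degree are generated by the powers of a class $x\in H^2(M)$. We include this last property in the definition of a cohomology Bazaikin space. For $B_q$ one has
\begin{equation}\label{eq:mp}
m=\frac1{24}\Big|\sum_{i=0}^5q_i^3\Big|,\qquad p_1(B_q)=\frac12\sum_{i=0}^5q_i^2\;x^2 .
\end{equation}

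Now let $M$ be any cohomology Bazaikin space, and let $S\to M$ be the circle bundle with Euler class $x$. The Gysin sequence and Poincar\'e duality show that $H^*(S;\Z)$ is an exterior algebra on classes $u$ and $v$ of degrees $5$ and $9$. They also show that $H^9(M)$ has index $m$ in $H^9(S)$. In the fibration $S\to M\to BS^1$, with $H^*(BS^1)=\Z[t]$, we may assume that $u$ transgresses to $mt^3$. The class $v$ transgresses to $\kappa t^5$, where $\kappa$ is prime to $m$ because $H^{10}(M)=0$.

\begin{lemma}\label{lem:lift}
Let a finite group $\Gamma$ act freely on $M$, and assume that $|\Gamma|$ is odd or $m\geq3$. Then $\Gamma$ acts trivially on $H^*(M;\Z)$. A central extension $G$ of $\Gamma$ by the structure circle acts freely on $S$, and trivially on $H^*(S;\Z)$.
\end{lemma}

\begin{proof}
Let $\gamma\neq1$ have degree $\varepsilon$. Its Lefschetz number is $3(1-\varepsilon)$ if $\gamma^*x=x$, and $1-\varepsilon$ if $\gamma^*x=-x$. Hence $\varepsilon=1$. The linking number of $x^3$ and $x^4$ has order $m$, and it changes sign when $x$ does. So $\gamma^*x=-x$ is impossible under either hypothesis, and $\gamma$ acts trivially on cohomology.

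Choose a connection on $S$ with $\Gamma$-invariant curvature. Let $G$ be the group of bundle automorphisms that preserve the connection and cover elements of $\Gamma$. Since $M$ is simply connected, every element of $\Gamma$ lifts. The Gysin sequence gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:forms}
In this situation, let $C\subset\Gamma$ have odd prime order $p$, and let $A\cong S^1\times C$ be its preimage in $G$. Then $u$ and $v$ transgress to classes in $H^*(BA;\Z)$ whose reductions $f,g\in\F_p[t,y]$ are coprime forms of degrees $3$ and $5$. The normalizer of $A$ fixes $f$, and it fixes $g$ modulo $f$.
\end{lemma}

\begin{proof}
Consider the spectral sequence of $S\to S/A\to BA$. The base has no odd integral cohomology, so $u$ and $v$ are transgressive. Now take coefficients in $\F_p$. If $f=0$, the bottom row of $E_\infty$ is $H^*(BA)/(g)$. If $f\neq0$, it is $H^*(BA)/(f,g)$. This row is finite-dimensional, so $f$ and $g$ are coprime. The invariance follows from naturality.
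\end{proof}

\begin{corollary}\label{cor:p35}
Let $p$ be odd, and let $\Gamma=\Z_p\times\Z_p$ act freely on $M$. Then $G$ is non-abelian and $p\in\{3,5\}$. If $p=5$, then $G\cong\cH$, each form $f$ is a non-zero multiple of $y^3$, and both $m$ and $p_1(M)$ are divisible by $5$.
\end{corollary}

\begin{proof}
If $G$ were abelian, it would contain $\Z_p^3$, contrary to Theorem \ref{thm:Heller}. So an element of $G\setminus A$ acts by $y\mapsto y$ and $t\mapsto t+ky$, with $k\neq0$. An invariant form of degree less than $p$ is a multiple of a power of $y$.

Suppose $p\geq5$. Then $f=cy^3$ with $c\neq0$, so $p\mid m$, and the coefficient $\kappa$ of $t^5$ in $g$ is non-zero. The difference $g(t+ky,y)-g(t,y)=5\kappa k\,t^4y+\cdots$ is divisible by $y^3$. Hence $p=5$. Finally, $p_1(M)$ comes from $H^4(M/\Gamma)=H^4(BG)$. Its restriction to $BA$ is invariant, so its coefficient of $t^2$ vanishes modulo $5$.
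\end{proof}

\begin{remark}
The same proof, with forms of degrees $2$ and $3$, shows that no Eschenburg space has a free action of $\Z_p\times\Z_p$ with $p\geq5$.
\end{remark}

\section{A new obstruction}\label{sec:obstruction}

In this section, $M$ is an oriented cohomology Bazaikin space with $5\mid m$.

\subsection{The invariant $j$}

A \emph{filling} of $M$ is a compact oriented $15$-manifold $\widehat W$ with a circle action, such that the isotropy groups are finite of order prime to $5$, and the boundary consists of $k$ copies of $S$ with $5\nmid k$. Fillings with a free action exist because $\Omega_{13}(BS^1)$ is a $2$-group.

We regard $W=\widehat W/S^1$ as an orbifold. Its cohomology is the equivariant cohomology of $\widehat W$ with coefficients in $\Z_{(5)}$, and $x\in H^2(W)$ is the image of $t$. For $w\in H^{14}(W,\partial W)$, put
\[
\int w=\frac1k\langle w,[W,\partial W]\rangle\in\Z_{(5)} .
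\]

The transgressions of $u$ and $v$ lift to classes $\bar a\in H^6(BS^1,M)$ and $\bar b\in H^{10}(BS^1,M)$. We pull these back to $(W,\partial W)$. The group $H^{14}(BS^1,M;\Z)$ is free on $\bar at^4$ and $\bar bt^2$. The kernel of its map to $H^{14}(BS^1;\Z)$ is $H^{13}(M;\Z)$, and it is generated by $\kappa\bar at^4-m\bar bt^2$. Therefore
\begin{equation}\label{eq:unimodular}
\kappa\int\bar ax^4-m\int\bar bx^2=\pm1 .
\end{equation}

\begin{definition}
Put $J=\int\bar a\,(s_4(W)-3x^4)$ and $j(M)=J^4\in\Z/25$.
\end{definition}

\begin{lemma}
The residue $j(M)$ is a diffeomorphism invariant of $M$.
\end{lemma}

\begin{proof}
Glue suitable multiples of two fillings to form a closed orbifold $Z=\widehat Z/S^1$. Since $H^5(M;\Q)=0$, the classes $\bar a$ on the two sides add up to $mx^3$ rationally. So the two values of $J$ differ by a unit times $m\langle x^3s_4(Z)-3x^7,[Z]\rangle$.

Formula \eqref{eq:Wu} holds for $Z$. Indeed, one can apply it to the manifold $\widehat Z\times_{S^1}\s^{2N+1}$ for large $N$ and integrate over the spheres. As $P^1(x^3)=3x^7$, the difference is divisible by $5m$, and hence by $25$. Reversing the orientation or the sign of $x$ changes only the sign of $J$.
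\end{proof}

To compute $j(B_q)$, we use the isomorphism $SU(4)=Spin(6)$. Let $F$ be an $SU(4)$-bundle whose Chern roots have power sums $\pi_k$, and let $E$ be the associated real bundle of rank six. Then $E\otimes\C$ is the second exterior power of $F$, and
\begin{equation}\label{eq:spin6}
e(E)=\pm\tfrac13\pi_3,\qquad p_1(E)=\pi_2,\qquad s_4(E)=\tfrac12(3\pi_2^2-4\pi_4).
\end{equation}

\begin{proposition}\label{prop:jBq}
Suppose that $q_1\equiv\dots\equiv q_5\pmod5$, and define $\varepsilon\in\Z_{(5)}$ by $q_0=-5q_1(1+\varepsilon)$. Then $5$ divides $m$ and $s_4(B_q)$, and
\[
j(B_q)=21+15\varepsilon .
\]
In particular, $j(B_q)=11$ if and only if $q_0\equiv15q_1\pmod{25}$. In that case $25\nmid m$.
\end{proposition}

\begin{proof}
Put $c=q_1$, which is prime to $5$ by the condition on the parameters. If five integers $d_i\equiv c\pmod5$ have sum congruent to $5c(1+\varepsilon)$ modulo $25$, then
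\begin{equation}\label{eq:sums}
\sum d_i^k\equiv5c^k(1+k\varepsilon),\qquad\prod d_i\equiv c^5(1+5\varepsilon)\pmod{25}.
\end{equation}
This applies to $d_i=q_i$ and to $d_i=q_i+q_0$. By \eqref{eq:mp}, $24m\equiv\pm5c^3(1+3\varepsilon)\pmod{25}$. So $5\mid m$, and $25\nmid m$ when $\varepsilon\equiv1\pmod5$.

The space $S=SU(5)/Sp(2)$ is the sphere bundle of $E=SU(5)\times_{SU(4)}\R^6$ over $\s^9$. The effective circle acts on $\s^9$ with weights $w_i=(q_i+q_0)/2$, which are prime to $5$. So the disk bundle of $E$ is a filling. The class $\bar a$ is its Thom class up to sign, and $\int\bar ax^4=\pm1/\prod w_i$.

The bundle $F=SU(5)\times_{SU(4)}\C^4$ is the orthogonal complement of the first column in $\C^5$. Its equivariant power sums are
\[
\pi_k=\Big(\sum_{i=1}^5q_i^k-(-q_0)^k\Big)(x/2)^k .
\]
By \eqref{eq:spin6} and \eqref{eq:sums}, $s_4(W)=\lambda x^4$, where
\[
\lambda\equiv\sum w_i^4-\frac18\sum_{i=1}^5q_i^4\equiv-5(1+4\varepsilon)\equiv5\varepsilon-5\pmod{25}.
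\]
Thus $5$ divides $s_4(B_q)$, and
\[
J=\pm\frac{\lambda-3}{\prod w_i}\equiv\pm(2/c)^5(1-5\varepsilon)(5\varepsilon-8)\equiv\mp(2/c)^5(8+5\varepsilon)\pmod{25}.
\]
Hence $J^4\equiv(8+5\varepsilon)^4\equiv21+15\varepsilon$. This equals $11$ exactly when $\varepsilon\equiv1\pmod5$.
\end{proof}

The rest of this section proves the following.

\begin{theorem}\label{thm:j}
If $\Pi=\Z_5\times\Z_5$ acts freely on $M$, then $j(M)=11$.
\end{theorem}

By Corollary \ref{cor:p35}, the group $\cH$ acts freely on $S$. Since $B\cH$ has no odd cohomology, $u$ and $v$ transgress to classes $a\in H^6(B\cH;\Z)$ and $b\in H^{10}(B\cH;\Z)$. These lift to $H^*(B\cH,M/\Pi)$. From now on we take $\bar a$, $\bar b$ and $\kappa$ to be those determined by these lifts. By Corollary \ref{cor:p35} and Theorem \ref{thm:Leary},
\begin{equation}\label{eq:ab}
a|_A=mt^3+cy^3,\qquad b=\kappa(c_5+\delta).
\end{equation}
Here $c\neq0$ depends on $A$, and $\delta$ is a quintic form in $y_1,y_2$.

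\subsection{A congruence from the finiteness obstruction}

The cohomology of $M$ determines $\kappa$ only modulo $m$. The next result says more. It uses the fact that $M/\Pi$ is a finite complex.

\begin{proposition}\label{prop:kappa}
We have $\kappa\in\mathcal U$.
\end{proposition}

We prove this by attaching a multiplicative symbol to pairs of classes. Let $R=C^*(B\cH;\Z_{(5)})$, regarded as an $E_\infty$-algebra. Let $P=C^*(E\cH/S^1;\Z_{(5)})$. This is an $R$-algebra with a $\Pi$-action, and its cohomology is $\Z_{(5)}[t]$. For a class $\xi$, write $R/\xi$ and $P/\xi$ for the cones of multiplication by $\xi$.

Call classes $\xi\in H^{2i}(R)$ and $\eta\in H^{2l}(R)$ \emph{admissible} if two conditions hold. First, their restrictions $\alpha t^i$ and $\beta t^l$ to $S^1$ are non-zero. Second, their restrictions to each $A$ are coprime modulo $5$. For such a pair put
\[
K(\xi,\eta)=P\otimes_RR/\xi\otimes_RR/\eta .
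\]
By Corollary \ref{cor:Leary}(1), neither $\xi$ nor $\eta$ is a zero divisor, and $H^*(R)$ is a finite module over $\Z_{(5)}[\xi,\eta]$.

As a $\Lambda$-complex, $K=K(\xi,\eta)$ is represented by a complex of finitely generated free modules that is bounded below. Its invariants compute the cohomology of $R/\xi\otimes_RR/\eta$, which is finitely generated. So the minimal model of $K$ over the local ring $\Lambda$ is finite. Thus $K$ is perfect, and $\omega(K)$ is defined.

The line $\det K$ has a second generator, which does not involve $\Pi$. The complex $K$ is the cone of a map between two even shifts of $P/\xi$. Hence $\det K=\det(P/\xi)\otimes\det(P/\xi)^{-1}$ has a canonical generator $e_\xi$. Define $e_\eta$ in the same way. Then
\begin{equation}\label{eq:e}
e: =\alpha^{-l}e_\xi=\pm\beta^{-i}e_\eta .
\end{equation}
To see this, note that $K\otimes\Q$ is the Koszul complex of $(\alpha t^i,\beta t^l)$ over $\Q[t]$. It is acyclic in weights at least $i+l$. Both sides of \eqref{eq:e} equal, up to sign, the generator given by the monomial basis in the weights below $i+l$.

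Define the symbol
\[
\sigma(\xi,\eta)=e/\omega(K)\in\Q^\times/\mathcal U .
\]

\begin{lemma}\label{lem:symbol}
For admissible pairs, the symbol has the following properties.
\begin{enumerate}
\item It is multiplicative in each variable.
\item It is unchanged if a homogeneous multiple of one variable is added to the other.
\item $\sigma(\xi,z\eta)=z^{-i}\sigma(\xi,\eta)$ for $z\in\Z_{(5)}^\times$, and symmetrically in $\xi$.
\item It is unchanged by automorphisms of $\cH$ that fix $S^1$ pointwise.
\item Let $\cH$ act freely on a closed manifold $S'$ whose integral cohomology is exterior on two odd classes. If these transgress to $\xi$ and $\eta$, then $\sigma(\xi,\eta)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:e}, it suffices to prove (1)--(3) for the second variable, using $e=\alpha^{-l}e_\xi$.

The cones of $\eta$, $\eta'$ and $\eta\eta'$ on $P/\xi$ form an exact triangle, in which both $e_\xi$ and $\omega$ are multiplicative. This gives (1).

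The module $R/\xi$ has no odd cohomology. So an endomorphism of even degree is determined up to homotopy by its value on $1$. In particular, multiplication by $\xi$ on $R/\xi$ is null-homotopic, which gives (2).

For (3), the isomorphism $K(\xi,z\eta)\to K(\xi,\eta)$ is the identity on one copy of $P/\xi$ and is $z$ on the other. That copy contributes $i$ rational classes of odd degree. Property (4) holds by naturality.

For (5), the transgressions give null-homotopies of $\xi$ and $\eta$ in $C^*(S'/\cH)$. Their product defines an equivariant map $K\to C^*(S'/S^1)$. It is defined over $\Z$, and it is a quasi-isomorphism by the Serre spectral sequence. The cells of an equivariant triangulation of $S'/S^1$ form a $\Lambda$-basis. So $\omega(K)$ is represented by a generator of the integral determinant line of $H^*(S'/S^1;\Z)$.

The class $e$ is also such a generator. Indeed, $\Z[t]/(\alpha t^i)$ is $\Z$ in weights below $i$ and $\Z/\alpha$ in the other weights. The integers $\alpha$ and $\beta$ are coprime, because $S'/S^1$ is finite-dimensional. So $\beta t^l$ cancels all but $l$ copies of $\Z/\alpha$, and each remaining copy contributes $\alpha^{-1}$.
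\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
The non-scalar elements of $\cH$ have distinct eigenvalues. So $\cH$ acts freely on the Stiefel manifold of orthonormal $2$-frames in $V$ (cf.\ \cite{ADU}). The generators of its cohomology transgress to $c_4$ and $c_5$. Thus $\sigma(c_4,c_5)=1$.

Put $b_\pm=c_5\pm\delta$. The automorphism of $\cH$ that fixes $S^1$ and inverts $\Pi$ preserves $V$ and interchanges $b_+$ and $b_-$. Sextic forms take arbitrary values at six points of $\mathbb P^1(\F_5)$. So $\delta^2$ is a multiple of $c_4$, by \eqref{eq:chern} and Corollary \ref{cor:Leary}(1). Therefore
\[
\sigma(c_4,b_+)^2=\sigma(c_4,b_+b_-)=\sigma(c_4,c_5^2)=1 .
\]
Restricting to each $A$ and using \eqref{eq:chern} and \eqref{eq:ab}, we find
\[
a^4+c_4^3=\frac{m^4+125}{10}\,c_2c_5\,b_+ .
\]
Hence $\sigma(a,b_+)^4=\sigma(-c_4^3,b_+)=\sigma(c_4,b_+)^3$. The group $\Q^\times/\mathcal U$ has no torsion of order $2$ or $3$, so $\sigma(a,b_+)=1$. Applying Lemma \ref{lem:symbol}(5) to $S$ now gives $1=\sigma(a,\kappa b_+)=\kappa^{-3}$ in this group. Thus $\kappa\in\mathcal U$.
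\end{proof}

\subsection{A fixed point formula}

By Corollary \ref{cor:Leary}(2), some multiple of $M/\Pi\to B\cH$, prime to $5$, is bordant to a union of products $(\s^{2i+1}/\Z_5)\times F$. Pass to the $\Pi$-cover of this bordism. Close off each product with the cap $\Pi\times_C(D^{2i+2}\times F)$, where $C\subset\Pi$ is the corresponding subgroup of order five. The circle bundle extends equivariantly over the caps. We obtain a filling $W$ that is a manifold with a $\Pi$-action, free outside the caps. Classes on $B\cH$ pull back to $H^*_\Pi(W)$, and $\bar a$ and $\bar b$ pull back to $H^*_\Pi(W,\partial W)$.

Let $w\in H^{14}_\Pi(W,\partial W)$. On each cap, $w$ restricts to a class on $BC\times F$. Reduce it modulo $5$, and let $n_F(w)\in\F_5$ be the value on $[F]$ of the coefficient of $y^{i+1}$.

\begin{lemma}\label{lem:local}
We have $\langle w,[W,\partial W]\rangle\equiv5\sum_Fn_F(w)\pmod{25}$.
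\end{lemma}

\begin{proof}
The boundaries of the caps have $13$-dimensional quotients. So $w$ is a sum of relative classes, one on the free part of $W$ and one on each cap. The first is pulled back from the quotient, so its integral is divisible by $25$.

On a cap, the relative class is the Thom class of $D^{2i+2}$ times a class $w'$ on $BC\times F$. Its restriction to $BC\times F$ is $y^{i+1}w'$. The cap consists of five copies of $D^{2i+2}\times F$, so the integral is $5\langle w',[F]\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:j}]
Put $N=\int\bar ax^4$. By \eqref{eq:chern}, every $n_F(\bar bc_2)$ vanishes. So $10\int\bar bx^2\equiv0\pmod{25}$ by Lemma \ref{lem:local}. Since $5\mid m$, equation \eqref{eq:unimodular} gives $\kappa N\equiv\pm1\pmod{25}$. By Proposition \ref{prop:kappa}, $N\in\mathcal U$.

Next take $w=\bar a(s_4(W)+7c_4)$. Modulo $5$, its restriction to $BC\times F$ is
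\[
cy^3\big(s_4(F)+(i+1)y^4-7y^4\big).
\]
The coefficient of $y^{i+1}$ can be non-zero only if $i=6$ or $i=2$. For $i=6$ it is $c(7-7)=0$. For $i=2$ we have $\dim F=8$, and $\langle s_4(F),[F]\rangle\equiv0$ by \eqref{eq:Wu}. So every $n_F(w)$ vanishes.

The non-equivariant image of $c_4$ is $5x^4$. Lemma \ref{lem:local} therefore gives $\int\bar as_4(W)\equiv-35N\pmod{25}$. Thus $J\equiv-38N\equiv12N$, and $j(M)=12^4=11$ in $\Z/25$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

By Lemma \ref{lem:lift} and Theorem \ref{thm:Davis}, $\Gamma$ is the product of a cyclic $2$-group and a group of odd order. So we may assume that $|\Gamma|$ is odd. Let $G$ be the extension from Lemma \ref{lem:lift}.

Suppose that a Sylow $p$-subgroup is not cyclic. Then it has a normal subgroup $E\cong\Z_p\times\Z_p$ \cite[Theorem 5.4.10]{Gorenstein}, and $p\in\{3,5\}$ by Corollary \ref{cor:p35}. To prove (1), it suffices to show that $\Gamma$ has no non-cyclic subgroup $Q$ of order $p^3$. In each of two cases we find a copy of $\Z_p\times\Z_p$ with abelian preimage in $G$, which contradicts Corollary \ref{cor:p35}. We use the same letter for an element and a lift of it.
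\begin{itemize}
\item $Q$ has exponent $p$. Let $z\neq1$ be central in $Q$. Taking commutators with $z$ in $G$ defines a character $Q\to S^1$. Its kernel has order at least $p^2$. So the kernel contains an element $g\notin\langle z\rangle$, and the preimage of $\langle z,g\rangle$ is abelian.
\item $Q=\langle h\rangle\rtimes\langle g\rangle$, where $h$ has order $p^2$ and $g$ has order $p$. Choose the lift of $h$ to have order $p^2$. Then $ghg^{-1}=\tau h^r$ in $G$, with $r\equiv1\pmod p$, $\tau\in S^1$ and $\tau^{p^2}=1$. Since $g^p$ is central, $\tau^{1+r+\dots+r^{p-1}}=1$. The exponent is congruent to $p$ modulo $p^2$, so $\tau^p=1$. Hence $g$ commutes with $h^p$ in $G$.
\end{itemize}

For (2), we first claim that an element normalizing a subgroup $C$ of prime order $p$ acts on it with order $d\in\{1,3,5\}$. Suppose $d>1$. As $d$ divides $p-1$, we can choose $t$ and $g$ in Lemma \ref{lem:forms} to be invariant, while $y$ is multiplied by a scalar of order $d$. Since $f$ and $g$ are coprime, either $y^3$ occurs in $f$ or $y^5$ occurs in $g$. This proves the claim.

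Let $Q_3$ and $Q_5$ be Sylow subgroups for $3$ and $5$. They are abelian. The order of $\operatorname{Aut}(Q_3)$ has no prime factor above $3$, and that of $\operatorname{Aut}(Q_5)$ has none above $5$. Applying Burnside's normal complement theorem \cite[Theorem 7.4.3]{Gorenstein} twice, we may write
\[
\Gamma=K\rtimes(Q_5\rtimes Q_3),
\]
where $|K|$ is prime to $30$.

An automorphism of a cyclic $p$-group whose order is prime to $p$ is determined by its action on the subgroup of order $p$. So, by the claim, each Sylow subgroup of $K$ is central in its normalizer in $K$. By Burnside's theorem, $K$ is nilpotent, and hence cyclic.

The claim also shows that $K$ is centralized by the subgroup $Q_3'$ of cubes in $Q_3$ and by the subgroup $Q_5'$ of fifth powers in $Q_5$. The group $Q_5'$ is cyclic, so it has no automorphism of order three. Hence $KQ_5'Q_3'$ is cyclic. Finally, $[Q_p:Q_p']$ divides $p$ when $Q_p$ is cyclic, and it equals $p^2$ otherwise. This proves (2). \qed

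\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{The congruences are necessary}

Let $\Z_p\times\Z_p$ act freely on $B_q$, with $p\geq5$. By Corollary \ref{cor:p35}, $p=5$, and $5$ divides $m$ and $p_1$. By \eqref{eq:mp}, $\sum_{i=0}^5q_i^k\equiv0\pmod5$ for $k=1,2,3$.

Let $n_r$ be the number of the six parameters that are congruent to $r$ modulo $5$. The three equations say that $n_1\equiv n_2\equiv n_3\equiv n_4\pmod5$. So the residues are $(0,0,1,2,3,4)$, or they are $(0,c,c,c,c,c)$ for some $c$. In the first case, any five of the parameters contain two disjoint pairs whose sums are divisible by $5$. This is not allowed. Hence, after a permutation, $q_1\equiv\dots\equiv q_5\pmod 5$. Theorem \ref{thm:j} and Proposition \ref{prop:jBq} now give \eqref{eq:star}.

\subsection{A model action}

The group $\Pi$ acts on $\CP^4=S(V)/S^1$. Each subgroup $C$ of order five has five fixed points, which $\Pi$ permutes transitively. All other points have trivial isotropy.

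\begin{lemma}\label{lem:model}
For all integers $n_1,n_2$, there is an oriented $\Pi$-vector bundle $E_0$ of rank six over $\CP^4$ such that $\Pi$ acts freely on its sphere bundle $M_0$, and
\[
p_1(E_0)=10n_1x^2,\qquad e(E_0)=\pm10n_2x^3,\qquad s_4(E_0)\equiv0\pmod5 .
\]
\end{lemma}

\begin{proof}
Identify $\Pi$ with the additive group of $\F_{25}$. Let $\theta\in\F_{25}$ be a primitive cube root of unity, and let $g\in\F_{25}$ have norm $3$. Since $3$ is not a square in $\F_5$, the elements $\theta^k$ and $g\theta^k$, for $k=0,1,2$, generate the six subgroups $C$. Call these generators $g_C$.

Let $\rho_C$ be the representation of $C$ with the following weights at $g_C$:
\[
(0,1,2,2)\quad\text{if }g_C=\theta^k,\qquad\qquad(1,1,1,2)\quad\text{if }g_C=g\theta^k .
\]
In both cases the weights sum to zero modulo $5$, and no two of them do. So $\rho_C$ lies in $SU(4)$, and $C$ acts freely on the unit sphere of the associated real $6$-dimensional representation.

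We first find a virtual representation of $\Pi$ that agrees with every $\rho_C$ up to regular representations. Write a character of $\Pi$ as $\psi=\Tr(s\,\cdot)\colon\F_{25}\to\F_5$. Let $n_C(\psi)$ be its multiplicity in $\rho_C$. Modulo $5$,
\[
n_C(\psi)=\sum_f\big(1-(\psi(g_C)-f)^4\big),
\]
where $f$ runs over the weights. Expand this and sum over $C$. The terms of positive degree in $\psi$ cancel, for the following reasons.
\begin{itemize}
\item The quartic term is a multiple of $\sum_C\psi(g_C)^4$, which is $0$ or $5$.
\item The cubic term vanishes because $\sum f=0$.
\item The linear term vanishes because $1+\theta+\theta^2=0$.
\item For the quadratic term, $\sum_k\psi(h\theta^k)^2=6\,\mathrm{Nm}(s)\,\mathrm{Nm}(h)$. The two values of $\sum f^2$ are $4$ and $2$, and $4\cdot1+2\cdot3\equiv0$.
\end{itemize}
So $\sum_Cn_C(\psi)$ modulo $5$ does not depend on $\psi$.

Consider the function on $\Pi$ that equals the character of $\rho_C$ on $C\setminus\{0\}$ and has the value $d$ at $0$. Its inner product with $\psi$ is $(d-24+5\sum_Cn_C(\psi))/25$. For a suitable $d\equiv4\pmod5$, all of these numbers are integers. The function is then the character of a virtual representation $r$.

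A representation of $\cH$ gives a $\Pi$-vector bundle over $S(V)/S^1$. For $1\leq k\leq4$, let $V_k$ be the $5$-dimensional irreducible representation on which $S^1$ acts with weight $k$. Its bundle has the regular representation of $C$ as its fiber at a fixed point of $C$. Non-equivariantly it is $5L^k$, where $L$ is the line bundle with $c_1(L)=x$. For any integers $l_k$, the virtual bundle
\[
F=r-\frac{d-4}5V_1+\sum_{k=2}^4l_k(V_k-V_1)
\]
has rank four and isotropy representations $\rho_C$. Non-equivariantly, $F-4$ is divisible by $5$.

The classes $L^k-L$, for $k=2,3,4$, form a basis of $\widetilde K(\CP^3)$. So we can choose the $l_k$ such that
\[
F|_{\CP^3}=4+5n_1(L-1)^2+5(n_2-n_1)(L-1)^3 .
\]
Then $\pi_1=0$, $\pi_2=10n_1x^2$ and $\pi_3=30n_2x^3$, and $5$ divides $\pi_4$.

It remains to represent $F$ by an actual bundle. Add a representation $T$ of $\Pi$ so that $F+T$ is a bundle. At each fixed point, $T$ embeds in this bundle with complement $\rho_C$. The embedding extends equivariantly over the free cells, because the space of embeddings of $\C^n$ in $\C^{n+4}$ is $8$-connected. The complement is a bundle of rank four representing $F$.

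Its determinant is non-equivariantly trivial, so it is given by a character of $\Pi$. This character is trivial on every $C$. Thus $F$ is an equivariant $SU(4)$-bundle. By \eqref{eq:spin6}, the associated real bundle $E_0$ has the stated properties.
\end{proof}

For $n_2\neq0$, the manifold $M_0$ is a cohomology Bazaikin space with $m_0=10|n_2|$ and $p_1(M_0)=(5+10n_1)x^2$.

\subsection{Moving the action to a homotopy Bazaikin space}

\begin{proposition}\label{prop:transfer}
Suppose that $q_1\equiv\dots\equiv q_5\pmod5$ and $25\nmid m$. Then there are a closed smooth manifold $B'$ with a free $\Pi$-action and a homotopy equivalence $B'\to B_q$ whose normal invariant has order a power of $5$.
\end{proposition}

\begin{proof}
Write $B=B_q$. We proceed in three steps, and refer to \cite{HMR} for localization and to \cite{Wall} for surgery.

\emph{Step 1: a $5$-local equivalence with a model.}
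In this step all spaces are localized at $5$. We have $x^5=0$, and $\pi_i(\s^9)=0$ for $9<i<16$. So $x\colon B\to\CP^\infty$ lifts to $\CP^4$, and the lifts form a torsor over $H^9(B)$.

A lift induces a map $S\to\s^9$, which pulls the generator back to $\nu v$ for some $\nu$. Comparing transgressions shows that $\nu\kappa\equiv\pm1\pmod5$. Changing the lift changes $\nu$ by an arbitrary multiple of $m$. Since $25\nmid m$, we may arrange that $\nu\in\mathcal U$.

As $\nu$ is a unit, the homotopy fiber of $S\to\s^9$ is simply connected and has the cohomology of $\s^5$. So $B$ is the total space of an $\s^5$-fibration over $\CP^4$, whose Euler class is a unit times $mx^3$.

Let $U$ be its Thom class modulo $5$, and write $P^1U=\chi U$ with $\chi\in H^8(\CP^4;\F_5)$. The class $U$ is the coboundary of some $u'\in H^5(B;\F_5)$. By \eqref{eq:Wu} and Proposition \ref{prop:jBq}, $P^1u'=s_4(B)u'=0$. Hence $\chi=0$.

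Choose an even integer $\mu>0$ with $\mu^5\nu^3\equiv1\pmod{25}$. By \eqref{eq:mp}, $p_1(B)$ is an odd multiple of $5x^2$. So Lemma \ref{lem:model} gives a model with $m_0=\mu m$ and $p_1(M_0)=p_1(B)$. Its class $\chi$ is the reduction of $s_4(E_0)$, which is also zero.

Up to degree $8$, the classifying space for oriented $\s^5$-fibrations has only two non-zero homotopy groups at $5$. They are $\pi_6=\Z_{(5)}$, detected by the Euler class, and $\pi_8=\pi_{12}(\s^5)=\Z_5$, detected by $\chi$. So the two fibrations over $\CP^4$ are equivalent. We obtain a $5$-local equivalence $f\colon B\to M_0$ with $f^*x=x$.

On the circle bundles, $f$ multiplies $u$ by $\pm\mu$ and $v$ by $\nu$. So $f$ has degree $\pm\mu\nu$.

\emph{Step 2: a finite Poincar\'e complex.}
The group $\Pi$ acts trivially on the homology of $M_0$. So $Y_0=M_0/\Pi$ is a nilpotent space, and $f$ identifies its rationalization with that of $B$. Let $Y$ be the homotopy pullback of $(Y_0)_{(5)}$ and $B[1/5]$ over this rationalization. Then $Y$ is a finitely dominated, oriented Poincar\'e complex with fundamental group $\Pi$ and universal cover $B$.

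We check that its finiteness obstruction vanishes. Over $\Lambda$, we base the chain complex of the universal cover by the cells of $M_0$. Now write $\Z[1/5][\Pi]=\Z[1/5]\times\Lambda'$. Over the first factor we use the cells of $B$. Over $\Lambda'$ the complex is acyclic, as is that of $M_0$, and we again use the cells of $M_0$.

The finiteness obstruction is the image, under the Mayer--Vietoris boundary $K_1(\Q[\Pi])\to\widetilde K_0(\Z[\Pi])$, of the torsion comparing these bases. Up to $K_1(\Z[1/5][\Pi])$, this torsion is $(D^{\pm1},1)$. Here $D$ is the factor by which $f$ changes the integral generator of the determinant line of the cohomology.

The map $f$ preserves $1$, $x$ and $x^2$. By duality, it multiplies each of $H^9$, $H^{11}$ and $H^{13}$ by $\pm\mu\nu$. The torsion groups $H^6$ and $H^8$ contribute $(m_0/m)^2=\mu^2$. So we may take
\[
D=(\mu\nu)^3\mu^2=\mu^5\nu^3\equiv1\pmod{25}.
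\]
Then $(D,1)$ is the image of the unit $1+\frac{D-1}{25}\sum_{\gamma\in\Pi}\gamma$ of $\Lambda$. Hence the obstruction vanishes, and $Y$ is homotopy equivalent to a finite complex.

\emph{Step 3: surgery.}
The Spivak fibration of $Y$ has a vector bundle reduction at $5$, coming from $Y_0$. It has one away from $5$, coming from $B$. Rationally, reductions are classified by Pontryagin classes, and $H^8(Y;\Q)=H^{12}(Y;\Q)=0$. Since $f$ preserves $p_1$, the two reductions agree rationally. So they come from a single reduction over $Y$.

The corresponding normal map has its surgery obstruction in $L^h_{13}(\Z[\Pi])$. This group is zero by Bak's theorem \cite{Bak} on groups of odd order. So $Y$ is homotopy equivalent to a closed smooth manifold with this normal invariant. Let $B'$ be its universal cover. The normal invariant of $B'\to B$ vanishes after inverting $5$, by construction.
\end{proof}

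\subsection{Conclusion of proof}

Assume \eqref{eq:star}. By Proposition \ref{prop:jBq}, $25\nmid m$ and $j(B)=11$. Let $B'\to B$ be given by Proposition \ref{prop:transfer}, with normal invariant $\eta\in[B,G/O]$. By Theorem \ref{thm:j}, $j(B')=11$ as well. We show that this forces $\eta=0$.

In degrees at most $13$, the $5$-local homotopy groups of $G/O$ are $\Z_{(5)}$ in degrees $4$, $8$ and $12$, and zero otherwise. So the $5$-torsion of $[B,G/O]$ comes from $H^8(B;\Z_{(5)})=\Z_5$, which is generated by $x^4$. Hence $\eta$ is pulled back from a class $\xi\in[\CP^n,G/O]$, with $n$ large, that is trivial on $\CP^3$ and has leading term $kx^4$. Moreover, $\eta=0$ if $5\mid k$.

The image of $J$ in the stable $7$-stem has order $240$, and a generator of $\pi_8(BO)$ has $p_2=\pm6$. So the vector bundle underlying $\xi$ has $s_4=5kzx^4$ for some $z\in\Z_{(5)}^\times$.

Let $W$ be a filling of $B$ that is a manifold. The pullback of $\xi$ defines a degree one normal map $W'\to W$. Its boundary is normally bordant to copies of $B'\to B$. After attaching these bordisms, $W'$ is a filling of $B'$. The values of $J$ for the two fillings satisfy
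\[
J'=J\pm5kz\int_W\bar ax^4 .
\]
The integral is a unit by \eqref{eq:unimodular}, and $J$ is a unit because $J^4\equiv11$. Since $J'^{\,4}\equiv J^4\pmod{25}$, we conclude that $5\mid k$. Thus $\eta=0$.

By the surgery exact sequence, $B'$ is diffeomorphic to the connected sum of $B$ with a homotopy sphere in $bP_{14}$. This group is trivial \cite{KervaireMilnor}. So $B'$ is diffeomorphic to $B_q$, and $\Z_5\times\Z_5$ acts freely and smoothly on $B_q$. \qed

\begin{thebibliography}{99}

\bibitem{ADU} A. Adem, J. F. Davis and \"O. \"Unl\"u, \emph{Fixity and free group actions on products of spheres}, Comment. Math. Helv. 79 (2004), 758--778.

\bibitem{Bak} A. Bak, \emph{Odd dimension surgery groups of odd torsion groups vanish}, Topology 14 (1975), 367--374.

\bibitem{Bazaikin96} Ya. V. Bazaikin, \emph{On a certain family of closed 13-dimensional Riemannian manifolds of positive curvature}, Siberian Math. J. 37 (1996), 1068--1085.

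\bibitem{Bazaikin99} Ya. V. Bazaikin, \emph{A manifold with positive sectional curvature and fundamental group $\Z_3\oplus\Z_3$}, Siberian Math. J. 40 (1999), 834--836.

\bibitem{BH} S. Brendle and P. K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068.

\bibitem{CW} S. Cappell and S. Weinberger, \emph{Homology propagation of group actions}, Comm. Pure Appl. Math. 40 (1987), 723--744.

\bibitem{Davis} J. F. Davis, \emph{The surgery semicharacteristic}, Proc. London Math. Soc. 47 (1983), 411--428.

\bibitem{FZ} L. Florit and W. Ziller, \emph{On the topology of positively curved Bazaikin spaces}, J. Eur. Math. Soc. 11 (2009), 189--205.

\bibitem{Gorenstein} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{GS} K. Grove and K. Shankar, \emph{Rank two fundamental groups of positively curved manifolds}, J. Geom. Anal. 10 (2000), 679--682.

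\bibitem{GSZ} K. Grove, K. Shankar and W. Ziller, \emph{Symmetries of Eschenburg spaces and the Chern problem}, Asian J. Math. 10 (2006), 647--661.

\bibitem{GFL1} S. Guo, E. X. Fang and J. Lu, \emph{A metric with positive sectional curvature on $S^2\times S^3$}, arXiv:2608.22133.

\bibitem{GFL2} S. Guo, E. X. Fang and J. Lu, \emph{A metric with positive sectional curvature on $S^3\times S^3$}, arXiv:2609.11980.

\bibitem{HU} I. Hambleton and \"O. \"Unl\"u, \emph{Free actions of finite groups on $S^n\times S^n$}, Trans. Amer. Math. Soc. 362 (2010), 3289--3317.

\bibitem{Heller} A. Heller, \emph{A note on spaces with operators}, Illinois J. Math. 3 (1959), 98--100.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem{Kennard} L. Kennard, \emph{Fundamental groups of manifolds with positive sectional curvature and torus symmetry}, J. Geom. Anal. 27 (2017), 2894--2925.

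\bibitem{KervaireMilnor} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{KS} E. Khalili Samani, \emph{Obstructions to free actions on Bazaikin spaces}, arXiv:1905.11770.

\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem{KreckStolz} M. Kreck and S. Stolz, \emph{A diffeomorphism classification of 7-dimensional homogeneous Einstein manifolds with $SU(3)\times SU(2)\times U(1)$-symmetry}, Ann. of Math. 127 (1988), 373--388.

\bibitem{Leary} I. J. Leary, \emph{The integral cohomology rings of some $p$-groups}, Math. Proc. Cambridge Philos. Soc. 110 (1991), 25--32.

\bibitem{Lewis} G. Lewis, \emph{Free actions on $S^n\times S^n$}, Trans. Amer. Math. Soc. 132 (1968), 531--540.

\bibitem{Ottenburger} S. S. Ottenburger, \emph{Geometric deformations and topology in positive sectional curvature}, arXiv:2612.13073.

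\bibitem{Rong} X. Rong, \emph{Positive curvature, local and global symmetry, and fundamental groups}, Amer. J. Math. 121 (1999), 931--943.

\bibitem{Shankar} K. Shankar, \emph{On the fundamental groups of positively curved manifolds}, J. Differential Geom. 49 (1998), 179--182.

\bibitem{Swan} R. G. Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. 72 (1960), 267--291.

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{Yagita} N. Yagita, \emph{On the dimension of spheres whose product admits a free action by a non-abelian group}, Quart. J. Math. Oxford 36 (1985), 117--127.

\end{thebibliography}

\end{document}
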